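# Generic linear Hofer growth without elliptic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kislev proved, under three topological hypotheses on a closed symplectic manifold, that a $C^1$-generic element of the universal cover of the Hamiltonian group generates an undistorted cyclic subgroup. We give a direct proof that uses no elliptic periodic points, no $C^1$ closing or connecting lemma, no partial hyperbolicity and no Chern classes. It needs none of the three hypotheses.

## 1. Introduction

Let $(M^{2n},\omega)$, $n\ge1$, be a closed connected symplectic manifold. Let $G=\widetilde{\mathrm{Ham}}(M)$, with Hofer norm $\|\cdot\|$. An element $\phi\in G$ is *undistorted* if $\lim_k\|\phi^k\|/k>0$.

**Previous results.** Generic autonomous Hamiltonians generate undistorted elements [PR, Ch. 6]. In the time-dependent case, the best result I know is the following.

> **Kislev's theorem [K].** Suppose that $H^1(M;\mathbb Q)=0$, that $c_n(M)\neq0$, and that the total Chern class has no even factorization in the sense of [K]. Then the undistorted elements contain a $C^1$-open and dense subset of $G$.

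Later work keeps the iterates of a Hamiltonian diffeomorphism away from the identity. This holds $C^\infty$-generically on every $M$ [CGG], and for all non-trivial maps of surfaces of positive genus [AS]. These statements do not give linear growth.

The only proof of Kislev's theorem that I know is the original one. It shows that the asymptotic spectral invariant $\sigma$, recalled in §2, is generically non-zero. Besides spectral invariants and the fact that Hamiltonian diffeomorphisms are never Anosov, it has three ingredients:

1. Bennequin's Chern class obstruction to partial hyperbolicity.
2. The Saghin–Xia theorem [SX]. For maps that are not partially hyperbolic, this strengthens the $C^1$ closing lemma by producing *elliptic* periodic points.
3. The conversion of an elliptic point into a ball of periodic points, following [BCVW].

**What is new.** We dispense with all three ingredients and obtain a stronger statement.

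> **Theorem.** For every closed connected symplectic manifold of positive dimension, $\sigma:G\to\mathbb R$ is $C^1$-continuous and is not constant on any non-empty $C^1$-open set. Hence $\{\sigma\ne0\}$ is a $C^1$-open and dense set of undistorted elements.

No theorem of $C^1$-generic dynamics is quoted in place of [SX]. The only additional inputs are textbook measure and ergodic theory and the generic non-degeneracy of periodic points.

**The idea.** Kislev changes $\sigma$ by a Calabi invariant, using a perturbation that commutes with the map. This is why he needs a periodic ball. But commutation is unnecessary. If $N$ successive images of the support can be displaced with energy $e$, then $\sigma$ drops by at least the Calabi invariant minus $2e/N$ (Lemma 2).

Fill a Rokhlin tower of height $N$ with bumps of width $r$. They can all be displaced at once with energy $r^2$. Their Calabi invariant beats the error $2r^2/N$ if the linearized orbit of a single symplectic pair of vectors returns often enough to a bounded set (§4). Linear algebra arranges this (§5), and a covering argument finishes the proof (§6).

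## 2. Conventions and quoted facts

Let $\mu$ be the volume $\omega^n$, normalized to mass one. Fix a compatible metric $\omega(\cdot,J\cdot)$. For linear maps, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert–Schmidt norm. For $H\in C^\infty(M)$, let $\phi_H\in G$ be the class of its flow up to time one.

We use $\|\phi\|=\inf\int_0^1\operatorname{osc}H_t\,dt$, where $\operatorname{osc}=\max-\min$ and the infimum is over Hamiltonians generating $\phi$. This agrees with the norm in [K] up to a factor of at most $2$.

A basic $C^1$-neighbourhood of $1\in G$ consists of the classes of Hamiltonian isotopies that stay in a given $C^1$-neighbourhood of the identity. This defines the group topology used in [K]. In it, $\phi_H\to1$ as $\|H\|_{C^2}\to0$.

**(A) Spectral invariants** ([Sc, Oh, U]; see [PR, Ch. 4]). There is a conjugation-invariant function $c:G\to\mathbb R$ with
$$c(1)=0,\qquad c(\phi\psi)\le c(\phi)+c(\psi),\qquad |c(\phi)-c(\psi)|\le\|\phi\psi^{-1}\|.$$
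If $\phi$ is non-degenerate and generated by a mean-zero Hamiltonian $H_t$, then $c(\phi)$ lies in the action spectrum. This is the countable set of values $\int H_t(x(t))\,dt-\int_D\omega$ over capped one-periodic orbits $(x,D)$.

Put $\sigma(\phi)=\lim_k c(\phi^k)/k$. Then $|\sigma(\phi)|\le\lim_k\|\phi^k\|/k$, so $\phi$ is undistorted whenever $\sigma(\phi)\neq0$.

**(B) Transversality** [R]. For a $C^\infty$-dense set of Hamiltonian diffeomorphisms, all periodic points are non-degenerate. They then form a countable set.

**(C) No Hamiltonian diffeomorphism is Anosov** [Sh]. Here is the usual reason. Lift the isotopy to a connected finite cover on which the unstable bundle is orientable. All fixed points of a given iterate have the same index. By the Lefschetz formula, their number is the absolute value of the Euler characteristic. But a volume-preserving Anosov map has infinitely many periodic points.

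**(D) Measure theory.** We use Poincaré recurrence, Birkhoff's ergodic theorem, Vitali's covering theorem, and measurable selection from a measurable family of non-empty compact sets. We also use the following two theorems for a $\mu$-preserving diffeomorphism $f$. Neither requires ergodicity.

- *Oseledets.* Let $A(x):T_xM\to T_{fx}M$ be symplectic, bounded and measurable. On an invariant set of full measure there is a measurable invariant splitting $T_xM=\bigoplus_\alpha E_x^\alpha$ such that $\frac1i\log|A^iv|\to\alpha$ as $i\to\pm\infty$, for $0\ne v\in E^\alpha_x$.
- *Rokhlin.* Suppose the periodic points of $f$ form a null set. For every invariant measurable set $X$ and every $h$, there is a measurable $B\subset X$ such that $B,fB,\dots,f^hB$ are disjoint and fill $X$ up to arbitrarily small measure.

## 3. Continuity

**Lemma 1.** *The function $\sigma$ is $C^1$-continuous.*

*Proof.* Bi-invariance gives $\|\phi^k\psi^{-k}\|\le k\|\phi\psi^{-1}\|$, so $\sigma$ is Hofer-Lipschitz. It remains to recall why a $C^1$-small Hamiltonian isotopy has a Hofer-small class.

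Identify a neighbourhood of the diagonal in $M\times M$ with a neighbourhood of the zero section in $T^*M$. Then $C^1$-small Hamiltonian isotopies correspond to paths of $C^1$-small exact forms $dh_t$ with $h_0=0$ [MS, Chs. 9–10]. Such a path is linearly homotopic to $t\,dh_1$.

Let $H_t$ generate the isotopy corresponding to $t\,dh_1$. The motion of its graph is generated both by $H_t$, pulled back from the second factor, and by $\pm h_1$, pulled back to $T^*M$. On the graph these two functions therefore differ by a constant. So $\operatorname{osc}H_t=\operatorname{osc}h_1\le\operatorname{diam}(M)\max|dh_1|$. ∎

## 4. Lowering $\sigma$ on a tower

**Lemma 2.** *Let $\psi\in G$ have endpoint $g$, and let $H\in C^\infty(M)$. Suppose that the endpoint of $\eta\in G$ displaces $\Sigma=\bigcup_{j=0}^{N-1}g^j(\operatorname{supp}H)$. Then*
$$\sigma(\phi_H\psi)\le\sigma(\psi)-\int H\,d\mu+\frac{2\|\eta\|}N .$$

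*Proof.* We have $(\phi_H\psi)^N=\theta\psi^N$, where $\theta=\prod_{j=0}^{N-1}\phi_{H\circ g^{-j}}$. Running these $N$ flows in turn gives a path $\theta_s$, $0\le s\le N$, from $1$ to $\theta$, supported in $\Sigma$.

We apply Ostrover's argument [Os]. After an arbitrarily small perturbation, $\eta$ is non-degenerate. The endpoints of $\theta_s\eta$ and $\eta$ have the same fixed points, all outside $\Sigma$, and they agree near these points. The actions differ only by the normalization term $-s\int H\,d\mu$. So the continuous function $c(\theta_s\eta)+s\int H\,d\mu$ takes values in a countable set, and is constant. Hence
$$c(\theta)\le c(\theta\eta)+c(\eta^{-1})\le2\|\eta\|-N\int H\,d\mu .$$

Finally, $(\theta\psi^N)^k$ is a product of $k$ conjugates of $\theta$ with $\psi^{Nk}$. Thus $c((\phi_H\psi)^{Nk})\le k\,c(\theta)+c(\psi^{Nk})$. Divide by $Nk$ and let $k\to\infty$. ∎

For composable symplectic linear maps $A_1,\dots,A_m$ between tangent spaces of $M$, define
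$$S(A_1,\dots,A_m)=\sup_{\omega(u,v)=1}\ \sum_{i=1}^m\frac1{|u_i|^2+|v_i|^2},$$
where $u_i=A_i\cdots A_1u$ and $v_i=A_i\cdots A_1v$. The condition $S>\lambda$ is open. Adding maps at either end of the sequence does not decrease $S$. Write
$$S_m(g,x)=S\big(Dg(x),\dots,Dg(g^{m-1}x)\big).$$

Fix a smooth, non-zero, $\mathbb Z^2$-periodic function $\beta\ge0$ on $\mathbb R^2$. Take it supported within distance $1/10$ of $\mathbb Z^2$, with $\|D^2\beta\|\le1$. Let $b>0$ be its mean.

**Proposition 3.** *Let $\psi\in G$ have endpoint $g$, and let $\varepsilon,\lambda>0$. Let $K$ be compact, with $K,gK,\dots,g^{2N}K$ disjoint. Suppose that*
$$S_N(g,\cdot)>\lambda\ \text{ on }K,\qquad b\,\varepsilon\lambda N\mu(K)>2 .$$
*Then there is $H$ with $\|H\|_{C^2}\le2\varepsilon$ and $\sigma(\phi_H\psi)<\sigma(\psi)$.*

*Proof.* **Coordinates.** For $x\in K$, take $u,v$ witnessing $S_N(g,x)>\lambda$. Choose Darboux coordinates near $x$ whose first conjugate pair $\pi=(q,p)$ satisfies $\partial_q=u$ and $\partial_p=v$ at $x$. Then $|D(\pi\circ g^{-i})|^2=|u_i|^2+|v_i|^2$ at $g^ix$. So there are a neighbourhood $U$ of $x$ and constants $a_1,\dots,a_N>0$ with
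$$\sum_i a_i=\lambda,\qquad a_i\,|D(\pi\circ g^{-i})(g^iy)|^2<1\quad(y\in U).\tag{1}$$

Cover $K$ by finitely many small balls of this kind. Remove from each ball the closures of the earlier ones, and now let $U$ be the union of the resulting disjoint open sets. It covers $K$ up to a null set. It carries a map $\pi$ and locally constant functions $a_i$ satisfying (1). If the balls are small, then $U,\dots,g^{2N}U$ are disjoint.

**The perturbation.** Choose $\chi\in C_c^\infty(U,[0,1])$ with $b\,\varepsilon\lambda N\int\chi\,d\mu>2$. For small $r>0$, put
$$H=\varepsilon r^2\sum_{i=1}^N\big(a_i\,\chi\,\beta(\pi/r)\big)\circ g^{-i}.$$
The summands have disjoint supports. In their derivatives of order at most two, every term is $O(r)$ except the one in which two derivatives fall on $\beta$. By (1), that term has norm at most $\varepsilon$. So $\|H\|_{C^2}\le2\varepsilon$ for small $r$. Periodicity of $\beta$ gives
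$$\int H\,d\mu=r^2\Big(b\,\varepsilon\lambda\int\chi\,d\mu+o(1)\Big).$$

**Displacement.** Choose $\chi'\in C_c^\infty(U,[0,1])$ equal to $1$ near $\operatorname{supp}\chi$. Choose a smooth $1$-periodic function $\gamma$ with $|\gamma|\le1/2$ and $\gamma(t)=t/2$ for $|t|\le1/5$. Put $\Gamma=r^2\chi'\gamma(p/r)$.

The flow of $\Gamma$ has speed $O(r)$. For small $r$, points of $\operatorname{supp}\chi$ therefore stay in the interior of $\{\chi'=1\}$ up to time one. On the support of $\chi\,\beta(\pi/r)$, the time-one map thus fixes $p$ and shifts $q/r$ by $\pm1/2$. So it displaces that support.

Consequently the time-one map of $\sum_{i=1}^{2N}\Gamma\circ g^{-i}$ displaces $\bigcup_{j=0}^{N-1}g^j(\operatorname{supp}H)$. This sum has oscillation at most $r^2$, since its terms have disjoint supports. For small $r$, Lemma 2 gives
$$\sigma(\phi_H\psi)-\sigma(\psi)\le r^2\Big(\frac2N-b\,\varepsilon\lambda\int\chi\,d\mu+o(1)\Big)<0.\qquad∎$$

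## 5. Making $S$ large

From now on, $f$ is a Hamiltonian diffeomorphism whose periodic points form a null set, and $0<\varepsilon\le1/10$. An *$\varepsilon$-kick* at $y$ is a map $T\in\mathrm{Sp}(T_yM)$ with $\|T-I\|\le\varepsilon$.

In this section we perturb only the linear maps $Df(x)$, and not $f$ itself. We first create a zero Lyapunov exponent. The method, steering unstable vectors into the stable space, goes back to Mañé; see [B, BV].

**Lemma 4.** *There is a measurable field $T$ of $\varepsilon$-kicks such that $A(x)=T(fx)Df(x)$ has a zero Lyapunov exponent on a set of positive measure.*

*Proof.* If $T=I$ does not work, then $TM=E^u\oplus E^s$ almost everywhere, where $E^u$ and $E^s$ collect the positive and negative exponents of $Df$. Both are isotropic, since $Df$ preserves $\omega$. In this proof, $u_i=Df^iu$ and $s_i=Df^is$.

The symplectic group is transitive on non-zero vectors. So there is $\delta>0$ such that, whenever $|w-w'|\le2\delta|w|$, some $\varepsilon$-kick takes $w'$ to $w$.

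**Step 1.** *There are $m\ge0$ and a set $Z$ of positive measure with the following property. For $x\in Z$ there are non-zero vectors $w_i\in T_{f^ix}M$, $i\in\mathbb Z$, that decay exponentially as $|i|\to\infty$. Their errors $e_i=w_i-Df\,w_{i-1}$ vanish for $i\notin[0,m]$ and satisfy $|e_i|\le\delta|w_i|$.*

Suppose first that, on a set of positive measure, there are unit vectors $u\in E^u$, $s\in E^s$ with $|u-s|\le\delta$. Take $m=0$, with $w_i=u_i$ for $i<0$ and $w_i=s_i$ for $i\ge0$.

Otherwise there is a constant $C$ such that, almost everywhere,
$$|u|+|s|\le C|u+s|\qquad(u\in E^u,\ s\in E^s).\tag{2}$$
For $z$ in one of the two bundles, let $z^*$ be the component of $Jz$ in the other. Then $|z^*|\le C|z|$ and $\omega(z,z^*)=|z|^2$.

We claim that for every $m\ge1$, on a set of positive measure, there is a unit vector $u\in E^u$ with $|u_m|\le2$. If not, $Df^m$ expands $E^u$ by a factor of at least $2$ almost everywhere. For $s\in E^s$ and $z=s_{km}$, we then get
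$$|z|^2=\omega(s,Df^{-km}z^*)\le C2^{-k}|s|\,|z|.$$
So $E^s$ is uniformly contracted. These estimates and (2) hold on a dense invariant set and pass to limits. Thus $f$ is Anosov, contrary to (C).

Take such a $u$ and put $s=u^*$. Then $|s|\le C$. Also $1=\omega(u_m,s_m)\le2|s_m|$, so $|u_m|\le4|s_m|$. For $0<\tau<1$, set
$$w_i=\begin{cases}u_i,&i<0,\\ \tau^iu_i+\tau^{m-i}s_i,&0\le i<m,\\ s_i,&i\ge m.\end{cases}$$
These bounds and (2) give
$$\frac{|e_0|}{|w_0|}\le C^2\tau^m,\qquad \frac{|e_i|}{|w_i|}\le C(\tau^{-1}-1)\quad(0<i<m),\qquad \frac{|e_m|}{|w_m|}\le1-\tau+4\tau^{m-1}.$$
Choose $\tau$ close to $1$, and then $m$ large. This completes Step 1.

**Step 2.** Choose the vectors $w_i=w_i^x$ measurably in $x$. Shrink $Z$, keeping positive measure, so that for some constant $C_1$ and all $x\in Z$,
$$|w_i^x|\le C_1e^{-|i|/C_1}\quad(i\in\mathbb Z),\qquad |w_i^x|\ge1/C_1\quad(0\le i\le m).$$
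Next intersect $Z$ with a small ball around a non-periodic point in the support of $\mu|_Z$. This makes all return times to $Z$ as large as we wish. Define a bounded measurable vector field
$$w(y)=\sum_{(x,i)\in Z\times\mathbb Z,\ f^ix=y}w_i^x .$$

Suppose $y=f^ix$ with $x\in Z$ and $0\le i\le m$. If the return times are large, the other terms of the sum have zero error and total norm at most $1/(2C_1)$. Hence
$$|w(y)-Df\,w(f^{-1}y)|=|e_i^x|\le\delta|w_i^x|\le2\delta|w(y)|.$$
At all other points $y$ the left side is zero.

We can therefore choose $\varepsilon$-kicks $T$ measurably so that $A(x)w(x)=w(fx)$. On $Z$, the function $|w|$ is bounded above and away from zero. By Poincaré recurrence, $w(x)$ has exponent zero for almost every $x\in Z$. ∎

Next we turn subexponential growth into bounded returns. Related statements are proved by a different method in [BN].

**Lemma 5.** *Let $R_1,R_2,\ldots\in\mathrm{Sp}(2d)$ satisfy $\log\|R_k\cdots R_1\|=o(k)$. Every neighbourhood of $I$ in $\mathrm{Sp}(2d)$ contains matrices $T_1,T_2,\dots$ such that $\|T_kR_k\cdots T_1R_1\|\le2$ for infinitely many $k$.*

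*Proof.* It suffices to find one product $P=T_kR_k\cdots T_1R_1$ with $k\geq1$ and $\|P\|\le2$. We can then repeat the argument with the sequence $R_{k+1}P,R_{k+2},\dots$.

Give $\mathrm{Sp}(2d)$ the left-invariant metric defined by $|\cdot|$ on $\mathfrak{sp}(2d)$. Choose $\delta>0$ so that the closed $\delta$-ball about $I$ lies in the given neighbourhood. Choose $k$ with $\log|R_k\cdots R_1|<\delta k/(8d)$. Minimize
$$\log|P|+\frac1{8d}\sum_{j=1}^k\operatorname{dist}(I,T_j)$$
over $T_1,\dots,T_k$ in that compact ball. Since $|P|\ge1$, comparison with $T_1=\dots=T_k=I$ shows that some $T_j$ has $\operatorname{dist}(I,T_j)<\delta$.

Replace this $T_j$ by $T_je^{-t\xi}$, where $\xi\in\mathfrak{sp}(2d)$ and $t>0$ is small. Then $P$ becomes $PV^{-1}e^{-t\xi}V$, where $V$ is the part of the product to the right of $T_j$. With $Q=P^{\mathsf T}P$, minimality gives
$$\operatorname{tr}(QV^{-1}\xi V)\le\frac{|\xi|}{8d}\operatorname{tr}Q.\tag{3}$$

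The symplectic adjoint $Y\mapsto J^{-1}Y^{\mathsf T}J$ preserves traces and reverses products. It sends $Q$ to $Q^{-1}$, and its $(-1)$-eigenspace is $\mathfrak{sp}(2d)$. Therefore
$$\zeta=V(Q-Q^{-1})V^{-1}$$
lies in $\mathfrak{sp}(2d)$, and the left side of (3) equals $\frac12\operatorname{tr}(\zeta\xi)$.

Take $\xi=\zeta^{\mathsf T}$, and let $\rho=\|P\|^2$ be the largest eigenvalue of $Q$. Since $\rho-\rho^{-1}$ is an eigenvalue of $\zeta$, we get
$$\rho-\rho^{-1}\le|\zeta|\le\frac{\operatorname{tr}Q}{4d}\le\frac\rho2 .$$
Thus $\rho\le\sqrt2$. ∎

Let $W_m(\lambda)$ be the set of points $x$ for which there are $\varepsilon$-kicks $T_i$ at $f^ix$, $1\le i\le m$, with
$$S\big(T_1Df(x),\dots,T_mDf(f^{m-1}x)\big)>\lambda .$$
These sets are open and increase with $m$.

**Proposition 6.** *There is an $f$-invariant set $X$ of positive measure such that $X\subset\bigcup_mW_m(\lambda)$ for every $\lambda$.*

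*Proof.* Let $A$ be given by Lemma 4 for $\varepsilon/3$. Its Oseledets space $E^0$ is $\omega$-orthogonal to the other Oseledets spaces, as one sees by iterating forwards or backwards. So $E^0$ is symplectic.

Choose $d\ge1$, a constant $C$ and a set $Y$ of positive measure with the following property. For each $y\in Y$ there is a symplectic frame $\iota_y:\mathbb R^{2d}\oplus\mathbb R^{2n-2d}\to T_yM$ with $\iota_y(\mathbb R^{2d})=E_y^0$ and $\|\iota_y^{\pm1}\|\le C$. Let $X$ be the set of Oseledets-regular points whose forward orbit visits $Y$ with positive frequency. It is invariant, and it has positive measure by Birkhoff's theorem.

Fix $x\in X$. Its visiting times $0<t_0<t_1<\cdots$ satisfy $t_k=O(k)$. Let $R_k\in\mathrm{Sp}(2d)$ be the action of $A$ on $E^0$ from time $t_{k-1}$ to time $t_k$, written in these frames. Then $\log\|R_k\cdots R_1\|=o(k)$.

Apply Lemma 5 with $\|T_k-I\|\le\varepsilon/(3C^2)$. At each time $t_k$, $k\ge1$, insert the further kick $\iota(T_k\oplus I)\iota^{-1}$. The combined kicks are $\varepsilon$-kicks. A standard symplectic pair in $\mathbb R^{2d}$ at time $t_0$ now has both vectors of length at most $2C$ at infinitely many later times. So $S$ tends to infinity along this kicked orbit. ∎

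## 6. Proof of the theorem

We first realize kicks by a Hamiltonian on a small but definite fraction of an open set. This is the cut-off construction of Franks' lemma [F]. Covering towers by such local perturbations is also the method of [B, BV].

**Lemma 7.** *There is a constant $C_0=C_0(n)$, and for every $m$ there is $\kappa=\kappa(f,m)>0$, with the following property. Let $U\subset W_m(\lambda)$ be open, with $U,fU,\dots,f^mU$ disjoint. Then there are $F\in C_c^\infty(fU\cup\dots\cup f^mU)$ and a compact set $K\subset U$ such that*
$$\|F\|_{C^2}\le C_0\varepsilon,\qquad \mu(K)\ge\kappa\,\mu(U),\qquad S_m(g,\cdot)>\lambda\ \text{ on }K.$$
*Here $g$ is $f$ followed by the time-one map of $F$.*

*Proof.* Take $x\in U$ and its kicks $T_i$. Identify a neighbourhood of $f^ix$ with a neighbourhood of $0\in T_{f^ix}M$ by a Darboux chart tangent to the identity. Each $T_i=\exp(\log T_i)$ is the time-one map of a quadratic form with Hessian of norm at most $2\varepsilon$.

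Multiply this form by a fixed radial cut-off, rescaled to equal $1$ up to radius $\rho/2$ and $0$ beyond radius $\rho$. For small $\rho$, the result has $C^2$-norm at most $C_0\varepsilon$. Its time-one map equals $T_i$ on the ball of radius $\rho/4$.

Put $L=2\max\|Df^{\pm1}\|$. Let $\Delta$ and $\Delta'$ be the closed balls about $x$ of radii $L^m\rho$ and $L^{-m}\rho/8$. For all sufficiently small $\rho$, the following hold.

- We have $\Delta\subset U$, and the $i$-th function is supported in the interior of $f^i\Delta$.
- For $m$ steps, perturbed orbits from $\Delta'$ stay in the balls on which the time-one maps equal $T_i$. By openness, $S_m>\lambda$ on $\Delta'$.
- We have $\mu(\Delta')\ge2\kappa\,\mu(\Delta)$, where $\kappa=\frac14(8L^{2m})^{-2n}$.

By Vitali's theorem, finitely many disjoint balls $\Delta$ cover at least half the measure of $U$. Their functions have disjoint supports. Let $F$ be the sum of these functions, and let $K$ be the union of the balls $\Delta'$. ∎

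**Proof of the theorem.** Continuity is Lemma 1. Let $\mathcal U\subset G$ be non-empty and open. By (B), it contains an element $\phi$ whose endpoint $f$ has only countably many periodic points. Fix $\varepsilon\le1/10$ so small that
$$\phi_H\phi_F\phi\in\mathcal U\quad\text{whenever }\|F\|_{C^2}\le C_0\varepsilon\text{ and }\|H\|_{C^2}\le2\varepsilon .$$

Take $X$ from Proposition 6, and put $\nu=\mu(X)>0$. Choose, in this order:

- a number $\lambda>16/(b\varepsilon\nu)$;
- an integer $m$ such that $W=W_m(\lambda)$ satisfies $\mu(X\setminus W)<\nu/24$;
- an integer $k>1/\kappa(f,m)$, and $N=2m(k+1)$.

**The tower.** Rokhlin's lemma and inner regularity give a compact set $B_0\subset X$ with $\mu(B_0)\ge\nu/(3N)$ and with $B_0,\dots,f^{2N}B_0$ disjoint. Choose an open $B\supset B_0$ whose *floors* $B,\dots,f^{2N}B$ are still disjoint.

The sets $f^tB_0\setminus W$ are disjoint subsets of $X\setminus W$. So fewer than $N/2$ of them have measure greater than $\nu/(12N)$. This leaves at least $N/2-m=mk$ other values of $t$ in $[0,N-m]$. Among them choose $t_1<\dots<t_k$ with gaps at least $m$. Then
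$$\mu(f^{t_j}B\cap W)\ge\frac{\nu}{4N}\qquad(1\le j\le k).\tag{4}$$

**The first perturbation.** We build a function $F$ and a compact set $K\subset B$ in at most $k$ steps, starting from $F=0$ and $K=\emptyset$. Let $g$ denote the current endpoint of $\phi_F\phi$. Before step $j$, two conditions will hold:

- $F$ is compactly supported in floors $1,\dots,t_j$;
- $S_{t_j}(g,\cdot)>\lambda$ on $K$.

The flow of $F$ preserves each floor, so $g^iB=f^iB$ for $0\le i\le2N$.

At step $j$, stop if $\mu(K)\ge\nu/(8N)$. Otherwise, by (4), the open set
$$U=g^{t_j}(B\setminus K)\cap W$$
has measure at least $\nu/(8N)$. Lemma 7 gives a compact set $K'\subset U$ and a function $F'$ supported in floors $t_j+1,\dots,t_j+m$. Replace $F$ by $F+F'$, and replace $K$ by the disjoint union $K\cup g^{-t_j}K'$.

This does not change $g^i|_B$ for $0\le i\le t_j$. Since $S$ does not decrease when a sequence is extended, $S_{t_j+m}(g,\cdot)>\lambda$ on the new $K$. So both conditions persist. The measure of $K$ has grown by at least $\kappa\nu/(8N)$.

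After at most $k$ steps we have
$$N\mu(K)\ge\nu/8,\qquad S_N(g,\cdot)>\lambda\ \text{ on }K.$$
The sets $K,\dots,g^{2N}K$ lie in different floors. Also $\|F\|_{C^2}\le C_0\varepsilon$, because different steps use different floors.

**The second perturbation.** By the choice of $\lambda$, we have $b\,\varepsilon\lambda N\mu(K)>2$. Proposition 3, applied to $\psi=\phi_F\phi$, gives $H$ with $\|H\|_{C^2}\le2\varepsilon$ and
$$\sigma(\phi_H\phi_F\phi)<\sigma(\phi_F\phi).$$
Both elements lie in $\mathcal U$, so $\sigma$ is not constant on $\mathcal U$. In particular, the open set $\{\sigma\neq0\}$ is dense. Its elements are undistorted by (A). ∎

**Remark.** Kislev's results on $\mathrm{Ham}(M)$ also follow. Suppose that $H^1(M;\mathbb Q)=0$ and that $\sigma$ descends to $\mathrm{Ham}(M)$, as it does for $\mathbb{CP}^n$ [Mc]. The projection $G\to\mathrm{Ham}(M)$ is continuous, open and onto. It therefore maps $\{\sigma\ne0\}$ to a $C^1$-open and dense set of undistorted Hamiltonian diffeomorphisms.
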